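# The atomic decomposition of noncommutative martingale Hardy spaces for $0<p<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for $0<p\le1$, every element of the noncommutative martingale Hardy space $\mathsf h_p^c$ is, apart from its initial term, an $\ell_p$-sum of $(p,\infty)_c$-atoms. This settles a problem left open by Chen, Randrianantoanina and Xu, who obtained $\ell_1$-summable coefficients. The quasi-norms are equivalent within a factor $14^{1/p}$, and exponential growth in $1/p$ is necessary. The proof rests on a sharp stopping theorem governed by geometric means of singular values. We also obtain decompositions for all symmetric quasi-norms and for operator-valued Hardy spaces on $\mathbb R^d$, and we answer a question on fractional integrals.

## 1. Introduction

Let $(\mathcal M,\tau)$ be a semifinite von Neumann algebra with a filtration $(\mathcal M_n)_{n\ge1}$ and trace-preserving conditional expectations $\mathcal E_n$. For $x\in L_2(\mathcal M)$ put $x_n=\mathcal E_nx$, $x_0=0$, $dx_n=x_n-x_{n-1}$, and
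$$s_c(x)^2=|x_1|^2+\sum_{n\ge1}\mathcal E_n|dx_{n+1}|^2 .$$
The space $\mathsf h_p^c$ is the completion of $\{x\in L_2:s_c(x)\in L_p\}$ for $\|x\|_{\mathsf h_p^c}=\|s_c(x)\|_p$.

Let $0<p\le1<q\le\infty$. A **$(p,q)_c$-atom** is an element $a$ such that, for some $n$ and some nonzero projection $\pi\in\mathcal M_n$ of finite trace,
$$\mathcal E_na=0,\qquad a=a\pi,\qquad \|a\|_{\mathsf h_q^c}\le\tau(\pi)^{1/q-1/p}.$$
Since $s_c(a)$ is supported by $\pi$, Hölder's inequality gives $\|a\|_{\mathsf h_p^c}\le1$.

The space $\mathsf h^c_{p,\mathrm{at}_q}$ consists of the sums $\sum c_ia_i$ with $\sum|c_i|^p<\infty$, where each $a_i$ is an atom or lies in the unit ball of $L_p(\mathcal M_1)$. Its quasi-norm is the infimum of $(\sum|c_i|^p)^{1/p}$.

We sum these series in $\mathsf h_p^c$. This implies convergence in $L_p$, which is the convention of [CRX]. For $p<1$ the canonical map $\mathsf h_p^c\to L_p$ need not be injective, even for dyadic martingales. Under the $L_p$ convention, Theorem A below identifies the atomic space with the image of this map.

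### Previous results

The commutative theory is classical; see [We]. Bekjan, Chen, Perrin and Yin [BCPY] proved $\mathsf h_1^c=\mathsf h^c_{1,\mathrm{at}_2}$ by duality. Hong and Mei [HM] extended this to $1<q<\infty$.

Chen, Randrianantoanina and Xu [CRX, Theorem 3.10] decomposed $\mathsf h_p^c$, $0<p<2$, into *algebraic* atoms, a larger class. For $p\le1$ they deduced a decomposition into $(p,2)_c$-atoms with
$$\sum|c_i|\lesssim p^{-1/2}\|x\|_{\mathsf h_p^c}.$$
They also showed that the atomic spaces coincide for $2\le q\le\infty$. They left three questions open:

1. Is $\mathsf h_p^c=\mathsf h^c_{p,\mathrm{at}_2}$ for $p<1$?
2. Do the exponents $1<q<2$ give the same atomic space?
3. Are fractional integrals bounded from $\mathcal H_p^c$ to $\mathcal H_q^c$, $p<1$, without regularity of the filtration?

Later work extended algebraic atomic decompositions to classes of symmetric and Orlicz spaces [RWZ, R1]. It also identified the duals of further atomic spaces [HMW] and proved $K$-closedness of $(\mathsf h_p^c,\mathsf h_\infty^c)$ [R2]. To our knowledge, the three questions have remained open. We answer all three affirmatively.

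### New results

**Theorem A.** *Let $0<p\le1$. Every $x\in\mathsf h_p^c$ can be written as $x=x_1+\sum_ic_ia_i$, where $x_1\in L_p(\mathcal M_1)$, the $a_i$ are $(p,\infty)_c$-atoms, and*
$$\|x_1\|_p\le\|x\|_{\mathsf h_p^c},\qquad\sum_i|c_i|^p\le13\,\|x\|_{\mathsf h_p^c}^p .$$
*Consequently, for every $1<q\le\infty$ we have $\mathsf h_p^c=\mathsf h^c_{p,\mathrm{at}_q}$ and*
$$\|x\|_{\mathsf h_p^c}^p\le\|x\|^p_{\mathsf h^c_{p,\mathrm{at}_q}}\le14\,\|x\|_{\mathsf h_p^c}^p .$$
*If $C_{p,q}$ is the least constant that can replace $14$ for all filtrations, then $\liminf_{p\to0}C_{p,q}\ge\mathrm e$.*

Taking adjoints gives the row version, and hence the equality $\mathsf h_p=\mathsf h_{p,\mathrm{at}}$ of the mixed spaces of [CRX]. We do not determine $C_{p,q}$ exactly. The sharp value $C_{1,2}=\sqrt2$ is in [CRX].

Write $L_2^0=\{x\in L_2:\mathcal E_1x=0\}$, and let $\mu_t$ denote generalized singular values. For $x\in L_2^0$ put
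$$[x]_0=\tau(\operatorname{supp}s_c(x)),\qquad G_x(t)=\exp\Big(\frac1t\int_0^t\log\mu_u(s_c(x))\,du\Big).$$

**Theorem B (stopping).** *For $x\in L_2^0$ and $\lambda>0$ there is $y\in L_2^0$ with*
$$\|s_c(y)\|_\infty\le\lambda,\qquad[x-y]_0\le|\{t>0:G_x(t)\ge\lambda\}| .$$

In the commutative case, a stopping time gives this with $\mu(s_c(x))$ in place of $G_x$. Section 5 shows that the geometric mean is necessary in general.

Call an $L_2$-convergent series $x=\sum_{k\in\mathbb Z}w^k$ *admissible* if $w^k\in L_2^0$, $\|s_c(w^k)\|_\infty\le2^k$ and $[w^k]_0<\infty$. Each $w^k$ splits into multiples of atoms with orthogonal projections (Lemma 4.1). The *profile* of the series is $\Phi=\sup_k2^k1_{(0,[w^k]_0)}$.

**Theorem C.** *Every $x\in L_2^0$ has an admissible decomposition with $\Phi(t)\le3G_x(t/2)$. For every symmetric quasi-Banach function space $E$ on $(0,\infty)$, this one decomposition satisfies $\|\Phi\|_E\le C_E\|\mu(s_c(x))\|_E$. Conversely, every admissible decomposition satisfies $\|\mu(s_c(x))\|_E\le C_E\|\Phi\|_E$.*

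No condition on the indices of $E$ is needed, so all Lorentz and weak $L_p$ spaces are covered. Section 6 treats Hardy spaces on $\mathbb R^d$ (Theorem D) and fractional integrals (Theorem E).

### Sources of the method

We use Cuculescu's projections [Cu], but bound their trace by a determinant, in the spirit of Weyl's inequality. Determinants are used similarly to count directions in online low-rank approximation [BLVZ]. The stopped martingale is built by the matrix completion underlying Parrott's theorem [Pa] and Arveson's distance formula [Ar]. Taking differences between levels is classical [We]. The shifted levels in Section 4 and the example in Section 5.2 are modelled on online bidding [CKNY].

## 2. Preliminaries

We use the standard properties of $\mu_t$ from [FK]. These include the subadditivity of $\|\cdot\|_r^r$ for $r\le1$, and the lower semicontinuity of $\mu_t$ under convergence in measure. We also use two published results.

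**The Pólya–Knopp inequality** [HLP, Theorem 335]. For integrable $f\ge0$ on $(0,\infty)$,
$$\int_0^\infty\exp\Big(\frac1t\int_0^t\log f\Big)dt\le\mathrm e\int_0^\infty f .$$

**Multiplicativity of the Fuglede–Kadison determinant** [HS, §2]. For a finite trace, the measurable operators $T$ with $\tau(\log^+|T|)<\infty$ form a $*$-algebra containing $L_1$. On it, $\ell(T)=\tau(\log|T|)\in[-\infty,\infty)$ satisfies $\ell(ST)=\ell(S)+\ell(T)$ and $\ell(T^*)=\ell(T)$.

### Adapted systems

The following setting covers all our applications. Let $\mathcal N_1\subset\mathcal N_2\subset\cdots$ be unital von Neumann subalgebras of $(\mathcal N,\tau)$ on which $\tau$ is semifinite. Let $X_n$ be a Hilbert space and a right $\mathcal N_n$-module with an $L_1(\mathcal N_n)$-valued sesquilinear form. We assume that all Gram matrices of this form are positive, and that
$$\langle\xi b,\eta c\rangle=b^*\langle\xi,\eta\rangle c,\qquad\|\xi\|^2=\tau\langle\xi,\xi\rangle .$$
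On the Hilbert sum $X=\bigoplus X_n$ define
$$\langle\xi,\eta\rangle=\sum_n\langle\xi_n,\eta_n\rangle,\quad s(\xi)=\langle\xi,\xi\rangle^{1/2},\quad[\xi]_r=\|s(\xi)\|_r,\quad[\xi]_0=\tau(\operatorname{supp}s(\xi)).$$
A **$p$-atom** is an $a\in X$ such that, for some $n$ and some nonzero projection $\pi\in\mathcal N_n$ of finite trace,
$$a_j=0\ \ (j<n),\qquad a_j=a_j\pi\ \ (j\ge n),\qquad s(a)\le\tau(\pi)^{-1/p}\pi .$$

The *martingale system* is
$$\mathcal N_n=\mathcal M_n,\qquad X_n=L_2(\mathcal M_{n+1})\ominus L_2(\mathcal M_n),\qquad\langle\xi,\eta\rangle=\mathcal E_n(\xi^*\eta).$$
Here $X=L_2^0$ and $s=s_c$, and $p$-atoms are $(p,\infty)_c$-atoms.

Given $\xi^1,\xi^2\in X$, let $\Gamma\in L_1(\mathcal N\otimes\mathbb M_2)$ be their Gram matrix and put $T_i=\Gamma^{1/2}(1\otimes e_{i1})$. Then $T_i^*T_j=\langle\xi^i,\xi^j\rangle\otimes e_{11}$. The usual inequalities for $T_1,T_2$ therefore give the following.

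**(P1)** The functional $[\cdot]_r$ is subadditive for $r=0$ and for $1\le r\le\infty$, and $[\cdot]_r^r$ is subadditive for $0<r\le1$. Also $s(\xi+\eta)^2\le2s(\xi)^2+2s(\eta)^2$. If $[\xi]_\infty\le\lambda$, then $\tau(1_{(\lambda,\infty)}(s(\xi+\eta)))\le[\eta]_0$.

**(P2)** We have $\|\langle\xi,\eta\rangle\|_1\le\|\xi\|\|\eta\|$. Hence $\xi\mapsto s(\xi)^2$ is continuous into $L_1$, and every $[\cdot]_r$, $0\le r\le\infty$, is lower semicontinuous on $X$.

Call a countable family $(b_i)_{i\in I}$ an **expansion** of $\xi$ if its sums over some sequence of finite sets increasing to $I$ converge to $\xi$ in Hilbert norm. Bounded linear maps preserve expansions. Replacing each term by an expansion of that term gives an expansion. By (P1) and (P2), for $p\le1$ and finite $F\subset I$,
$$\Big[\xi-\sum_{i\in F}b_i\Big]_p^p\le\sum_{i\notin F}[b_i]_p^p. \tag{1}$$

## 3. The stopping theorem

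Fix $\xi\in X$ and put
$$G(t)=\exp\Big(\frac1t\int_0^t\log\mu_u(s(\xi))\,du\Big),\qquad m(\lambda)=|\{t>0:G(t)\ge\lambda\}| .$$
Both functions are nonincreasing. The Pólya–Knopp inequality, applied to $\mu(s(\xi))^p$, gives
$$\int_0^\infty p\lambda^{p-1}m(\lambda)\,d\lambda=\int_0^\infty G^p\le\mathrm e\,[\xi]_p^p\qquad(0<p<\infty). \tag{2}$$
The case $p=2$ shows that $m(\lambda)$ is finite, and that $\lambda^2m(\lambda)\to0$ as $\lambda\to0$ and as $\lambda\to\infty$.

The next proposition contains Theorem B.

**Proposition 3.1.** *For each $\lambda>0$ there is $\eta^\lambda\in X$ with*
$$[\eta^\lambda]_\infty\le\lambda,\qquad[\xi-\eta^\lambda]_0\le m(\lambda).$$
*In Hilbert norm, $\eta^\lambda\to0$ as $\lambda\to0$ and $\eta^\lambda\to\xi$ as $\lambda\to\infty$.*

Inverses and logarithms of compressed operators are taken in the corresponding corner.

**Lemma 3.2.** *In an algebra with finite trace, let $r$ be a projection and $f=1-r$. Suppose $B\in L_1$ satisfies $B\ge\varepsilon1$ for some $\varepsilon>0$, and $B\ge\lambda^2r$. Then*
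$$\tau(\log B)\ge\tau(r)\log\lambda^2+\tau(\log(fBf)).$$

*Proof.* Put $V=(fBf)^{-1}fBr\in L_1$ and $U=1-V$. Since $V=fVr$,
$$U^{-1}=1+V=(r-f)U(r-f).$$
So $U$ is unitarily conjugate to its inverse, and $\ell(U)=0$. Hence $\ell(B)=\ell(U^*BU)$.

We have $Uf=f$ and $fBUr=0$. Thus $U^*BU=S+fBf$ with $S=rU^*BUr$. Since $rU=r$, the inequality $B\ge\lambda^2r$ gives $S\ge\lambda^2r$. Therefore
$$\ell(B)=\tau(\log S)+\tau(\log(fBf))\ge\tau(r)\log\lambda^2+\tau(\log(fBf)).\qquad\square$$

*Proof of Proposition 3.1.* Put $A_n=\sum_{j\le n}\langle\xi_j,\xi_j\rangle\in L_1(\mathcal N_n)$ and $A=s(\xi)^2$. Define Cuculescu's projections by $q_0=1$ and
$$r_n=1_{(\lambda^2,\infty)}(q_{n-1}A_nq_{n-1}),\qquad q_n=q_{n-1}-r_n,\qquad q_\infty=\bigwedge_nq_n .$$
Then $q_n\in\mathcal N_n$ and $\tau(r_n)<\infty$. Since $A\ge A_n$,
$$q_nA_nq_n\le\lambda^2q_n,\qquad q_{n-1}Aq_{n-1}\ge\lambda^2r_n. \tag{3}$$

**Step 1: the trace estimate.** We show that
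$$\tau(1-q_\infty)\le m(\lambda). \tag{4}$$
Fix $N$ with $t=\tau(1-q_N)>0$. For $0\le n\le N$ put
$$f_n=q_n-q_N,\qquad B_n=f_n(A+\varepsilon)f_n .$$
For $1\le n\le N$ we have $f_{n-1}=r_n+f_n$ and $B_n=f_nB_{n-1}f_n$. By (3), $B_{n-1}\ge\lambda^2r_n$. Lemma 3.2 in the corner $f_{n-1}\mathcal Nf_{n-1}$ gives
$$\tau(\log B_{n-1})\ge\tau(r_n)\log\lambda^2+\tau(\log B_n),$$
where a zero corner contributes $0$. Summing over $n$ and using $f_N=0$, we obtain
$$t\log\lambda^2\le\tau(\log B_0)=\int_0^t\log\mu_u(B_0)\,du\le\int_0^t\log(\mu_u(A)+\varepsilon)\,du .$$
Letting $\varepsilon\downarrow0$ gives $G(t)\ge\lambda$, so $t\le m(\lambda)$. Letting $N\to\infty$ proves (4).

**Step 2: completion.** Fix $\Lambda>\lambda$. We construct $\eta_n\in X_n$ inductively so that
$$\eta_nq_n=\xi_nq_n,\qquad Y_n:=\sum_{j\le n}\langle\eta_j,\eta_j\rangle\le\Lambda^2. \tag{5}$$
The first condition, for all indices up to $n$, implies
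$$fY_nf=fA_nf\quad\text{for every projection }f\le q_n. \tag{6}$$

Suppose $\eta_1,\dots,\eta_{n-1}$ have been chosen, with $Y_0=A_0=0$. The operator $D=\Lambda^2-Y_{n-1}\in\mathcal N_n$ is positive and bounded. By (6) and (3),
$$q_nDq_n=\Lambda^2q_n-q_nA_{n-1}q_n\ge(\Lambda^2-\lambda^2)q_n+q_n\langle\xi_n,\xi_n\rangle q_n. \tag{7}$$
So $q_nDq_n$ has a bounded inverse $R$ in $q_n\mathcal N_nq_n$. Define
$$\eta_n=\xi_nRD .$$
Since $RDq_n=q_n$, we have $\eta_nq_n=\xi_nq_n$. Since $RDR=R$, the operator $D^{1/2}RD^{1/2}$ is a projection, and so $DRD\le D$. By (7),
$$\langle\eta_n,\eta_n\rangle=DR\langle\xi_n,\xi_n\rangle RD\le DRDRD=DRD\le D .$$
Hence $Y_n\le\Lambda^2$, which completes the induction.

**Step 3: Hilbert norm bounds.** By (3), $q_\infty Aq_\infty\le\lambda^2$. Take any sequence satisfying (5) and split $\tau(Y_n)$ along $q_\infty$ and $1-q_\infty$. Using (4) and (6), we get
$$\sum_n\|\eta_n\|^2\le\tau(q_\infty Aq_\infty)+\Lambda^2m(\lambda)\le\int_0^\infty\min(\mu_u(A),\lambda^2)\,du+\Lambda^2m(\lambda). \tag{8}$$

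For each $\Lambda>\lambda$, the sequences satisfying (5) thus form a nonempty bounded subset of $X$. It is convex and closed by (P1) and (P2), hence weakly compact. These sets decrease as $\Lambda\downarrow\lambda$. Choose $\eta^\lambda$ in their intersection. It satisfies (5) and (8) with $\Lambda=\lambda$.

Since $(\xi_n-\eta_n^\lambda)q_n=0$ for all $n$, the operator $s(\xi-\eta^\lambda)$ is supported by $1-q_\infty$. Hence $[\xi-\eta^\lambda]_0\le m(\lambda)$. By (P1),
$$\|\xi-\eta^\lambda\|^2\le2\tau\big((1-q_\infty)(A+\lambda^2)\big)\le2\int_0^{m(\lambda)}\mu_u(A)\,du+2\lambda^2m(\lambda).$$
This tends to $0$ as $\lambda\to\infty$. The right side of (8), with $\Lambda=\lambda$, tends to $0$ as $\lambda\to0$. $\square$

## 4. Atomic decompositions

**Lemma 4.1.** *Let $w\in X$ satisfy $[w]_\infty\le\alpha$ and $[w]_0<\infty$, where $\alpha>0$. Then $w$ is an orthogonal sum $\sum c_na^{(n)}$, where the $a^{(n)}$ are $p$-atoms with mutually orthogonal projections and $\sum c_n^p=\alpha^p[w]_0$.*

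*Proof.* Let $g_n\in\mathcal N_n$ be the support of $\sum_{j\le n}\langle w_j,w_j\rangle$, and put $\pi_n=g_n-g_{n-1}$ with $g_0=0$. Then $\sum\tau(\pi_n)=[w]_0$ and $w_j=\sum_{n\le j}w_j\pi_n$.

Let $w^{(n)}$ have components $w_j\pi_n$ for $j\ge n$ and $0$ for $j<n$. By traciality these vectors are orthogonal, and their sum is $w$. Moreover
$$s(w^{(n)})^2\le\pi_ns(w)^2\pi_n\le\alpha^2\pi_n .$$
For $\pi_n\ne0$ take $c_n=\alpha\tau(\pi_n)^{1/p}$ and $a^{(n)}=w^{(n)}/c_n$. $\square$

Let $(\lambda_k)_{k\in\mathbb Z}$ increase from $0$ to $\infty$, and put
$$w^k=\eta^{\lambda_{k+1}}-\eta^{\lambda_k}=(\xi-\eta^{\lambda_k})-(\xi-\eta^{\lambda_{k+1}}).$$
Proposition 3.1 and (P1) give
$$\xi=\sum_kw^k\ \text{ in }X,\qquad[w^k]_\infty\le\lambda_k+\lambda_{k+1},\qquad[w^k]_0\le m(\lambda_k)+m(\lambda_{k+1}). \tag{9}$$

**Proposition 4.2.** *Let $0<p\le1$ and let $\xi\in X$ satisfy $[\xi]_p<\infty$. Then $\xi$ has an expansion $(c_ia_i)$, where the $a_i$ are $p$-atoms and*
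$$\sum|c_i|^p\le\kappa\,[\xi]_p^p,\qquad\kappa=\frac{36\,\mathrm e}{5\log5}<12.2 .$$

*Proof.* Take $\lambda_k=5^{(k+\theta)/p}$ with $\theta\in[0,1]$, and apply Lemma 4.1 to each $w^k$ in (9). Since $(\lambda_k+\lambda_{k+1})^p\le6\lambda_k^p$, the coefficients satisfy
$$\sum|c_i|^p\le6\sum_k\lambda_k^p\big(m(\lambda_k)+m(\lambda_{k+1})\big)=\frac{36}5\sum_k\lambda_k^pm(\lambda_k).$$
By (2),
$$\int_0^1\sum_k\lambda_k^pm(\lambda_k)\,d\theta=\frac1{\log5}\int_0^\infty p\lambda^{p-1}m(\lambda)\,d\lambda\le\frac{\mathrm e}{\log5}[\xi]_p^p .$$
Some $\theta$ therefore gives the stated bound. $\square$

**Proof of Theorem A, except for its last assertion.** For $x\in L_2$ we have $s_c(x)^2=|x_1|^2+s_c(x-x_1)^2$. So $x\mapsto x_1$ and $x\mapsto x-x_1$ extend to contractions on $\mathsf h_p^c$.

By density, for $x\in\mathsf h_p^c$ we can write $x-x_1=\sum_jy^j$ with $y^j\in L_2^0$ and
$$\sum_j\|y^j\|_{\mathsf h_p^c}^p\le\frac{13}\kappa\|x\|_{\mathsf h_p^c}^p .$$
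Apply Proposition 4.2 to each $y^j$ in the martingale system. By (1), each expansion converges to $y^j$ in $\mathsf h_p^c$. The combined coefficients satisfy $\sum|c_i|^p\le13\|x\|^p_{\mathsf h_p^c}$, so the combined series converges unconditionally to $x-x_1$.

Every $(p,\infty)_c$-atom is a $(p,q)_c$-atom. Adding the term $x_1$ gives the bound $14$. The reverse inequality follows from the $p$-triangle inequality, because atoms lie in the unit ball of $\mathsf h_p^c$. $\square$

**Proof of Theorem C.** Use (9) with $\lambda_k=2^k/3$. The decomposition is admissible, and $[w^k]_0\le2m(2^k/3)$. If $t<[w^k]_0$, then $G(t/2)\ge2^k/3$. Hence $\Phi(t)\le3G(t/2)$.

By the Aoki–Rolewicz theorem there is $r\in(0,1]$ with $\|\sum f_j\|_E^r\le4\sum\|f_j\|_E^r$ for all sequences $(f_j)$. The dilate $f(\cdot/n)$ is equimeasurable with a disjoint sum of $n$ copies of $f$. Thus $\|f(\cdot/n)\|_E^r\le4n\|f\|_E^r$.

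Put $f=\mu(s_c(x))$ and $K=4^{1/r}$. Since $f$ is nonincreasing and $\sum_{j\ge1}j2^{-j}=2$,
$$G(t)\le\prod_{j\ge1}f(2^{-j}t)^{2^{-j}}\le K^2\sum_{j\ge1}K^{-j}f(2^{-j}t).$$
The $j$th summand satisfies $\|K^{-j}f(2^{-j}\cdot)\|_E^r\le4\cdot2^{-j}\|f\|_E^r$. It follows that $\|\Phi\|_E\le C_E\|f\|_E$.

Conversely, take an admissible decomposition with $\Phi\in E$. Let $H$ be a sum of disjointly supported functions equimeasurable with $2^{-j}\Phi$, $j\ge0$. Then $\|H\|_E\le C_E\|\Phi\|_E$. Since $[\sum_{i<k}w^i]_\infty\le2^k$, (P1) and (P2) give
$$\tau\big(1_{(2^k,\infty)}(s_c(x))\big)\le\sum_{j\ge0}[w^{k+j}]_0\le\sum_{j\ge0}|\{\Phi\ge2^{k+j}\}|=|\{H\ge2^k\}| .$$
This holds for every $k\in\mathbb Z$, so $\mu(s_c(x))\le2\mu(H)$. $\square$

## 5. Sharpness

### 5.1. The geometric mean in Theorem B

**Proposition 5.1.** *Let $\sigma_1\ge\dots\ge\sigma_N>0$ have geometric mean $g$. There are a filtration and $x\in L_2^0$ with $\mu(s_c(x))=\sum_j\sigma_j1_{[j-1,j)}$ such that*
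$$y\in L_2^0,\quad\|s_c(y)\|_\infty\le\lambda<g\quad\Longrightarrow\quad[x-y]_0=N=|\{G_x\ge\lambda\}|\qquad(\lambda>0).$$

*Proof.* We have $g^k\le\sigma_1\cdots\sigma_k$ for all $k$, with equality for $k=N$. By Horn's converse to Weyl's inequalities [Ho], some matrix has singular values $\sigma_j$ and all eigenvalues equal to $g$. After a unitary conjugation it is a lower triangular matrix $T$ with constant diagonal $g$.

Let $\varepsilon_1,\dots,\varepsilon_N$ be independent signs, and give $\mathcal M=L_\infty(\varepsilon_1,\dots,\varepsilon_N)\otimes\mathbb M_N$ the trace $\mathbb E\otimes\operatorname{Tr}$. Put $\mathcal M_n=\mathcal M$ for $n>N$, and
$$\mathcal M_n=L_\infty(\varepsilon_1,\dots,\varepsilon_{n-1})\otimes(\mathbb M_n\oplus\mathbb C^{N-n})\qquad(n\le N).$$
The element $x=\sum_n\varepsilon_ne_{nn}T$ has $dx_{n+1}=\varepsilon_ne_{nn}T$ and $s_c(x)=|T|$.

Define $\Theta y=\sum_{n\le N}e_{nn}\mathcal E_n(\varepsilon_ndy_{n+1})$. This is a lower triangular random matrix, and $\Theta x=T$. The Kadison–Schwarz inequality gives $|\Theta y|^2\le s_c(y)^2$ for every $y$.

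If $\|s_c(y)\|_\infty<g$, then $\Theta(x-y)=T-\Theta y$ has no zero diagonal entry, so it is invertible. Hence $s_c(x-y)$ has full support. Finally, $G_x\ge g$ on $(0,N]$ and $G_x=0$ beyond $N$. $\square$

For example, take $\sigma=(K^N,1,\dots,1)$ and $\lambda=K/2$. The required support has trace $N$, while $\tau(1_{(1,\infty)}(s_c(x)))=1$. So the classical bound $C\,\tau(1_{(\lambda/C,\infty)}(s_c(x)))$ fails for every constant $C$.

### 5.2. The last assertion of Theorem A

Fix $R>1$ and $N\ge1$. Let $\Omega=\{1,\dots,N\}\times\{\pm1\}$ and $B_n=\{(j,\pm1):j\ge n\}$. Give $\Omega$ the sign-symmetric probability with $\mathbb P(B_n)=R^{1-n}$ for $n\le N$. Let the $n$th $\sigma$-algebra be generated by the points outside $B_n$.

Put $x(n,\pm1)=\pm R^{(n-1)/p}$. Then $\mathcal E_n|dx_{n+1}|^2\le R^{2(n-1)/p}1_{B_n}$. Hence $s_c(x)^p\le N^{p/2}R^{n-1}$ at $(n,\pm1)$, and
$$\|x\|_{\mathsf h_p^c}^p\le N^{p/2}\big(1+(N-1)(1-1/R)\big). \tag{10}$$

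A nonzero $(p,q)_c$-atom $a$ with time $n$ vanishes outside $B_n$, and its projection dominates $1_{B_n}$. So $\|a\|_{\mathsf h_1^c}\le\tau(\pi)^{1-1/p}\le R^{(n-1)/p}$. Since $\Omega$ is finite, $|a|\le KR^{(n-1)/p}1_{B_n}$, with $K$ depending only on $N$ and $R$.

Take any atomic decomposition of $x$. Its constant terms sum to $\mathcal E_1x=0$. Let $u_n$ be the sum of $|c_i|^p$ over the atoms with time $n$. Evaluating at $(j,1)$ gives
$$R^{(j-1)/p}\le K\sum_{n\le j}(R^{n-1}u_n)^{1/p}.$$
So we can assign to each $j$ some $n\le j$ with $(KN)^pu_n\ge R^{j-n}$. If $n$ is assigned to $l\ge1$ values of $j$, then
$$(KN)^pu_n\ge R^{l-1}\ge l\,\frac{\mathrm e\log R}R,$$
because $\mathrm e^v\ge\mathrm ev$. Thus $\sum u_n\ge(KN)^{-p}N\mathrm e\log R/R$. Together with (10), this gives
$$\liminf_{p\to0}C_{p,q}\ge\frac{N\mathrm e\log R}{R+(N-1)(R-1)} .$$
Let $N\to\infty$ and then $R\downarrow1$. The right side tends to $\mathrm e$. $\square$

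## 6. Two applications

### 6.1. Operator-valued Hardy spaces on $\mathbb R^d$

Let $\mathcal N=L_\infty(\mathbb R^d)\bar\otimes\mathcal M$, and let $P_t$ be the Poisson semigroup. For $f\in L_2(\mathcal N)$, Mei's column area function [Me] is given by
$$Sf(u)^2=\iint_{|y-u|<t}|\nabla_{y,t}P_tf(y)|^2\,t^{1-d}\,dy\,dt .$$
Let $\mathcal H_p^c(\mathbb R^d,\mathcal M)$ be the completion of $\{f\in L_2:Sf\in L_p\}$ for $\|Sf\|_p$. Mei obtained an atomic decomposition for $p=1$ by duality. We have $\|Sf\|_2=c_d\|f\|_2$, so the Gram matrix argument of Section 2 gives (P1), (P2) and (1) for $S$.

Fix an integer $L\ge\lfloor d(1/p-1)\rfloor$. A *Euclidean atom* is a function $a\in L_2(\mathcal N)$ supported in a cube $Q$ such that, for some nonzero projection $\pi\in\mathcal M$ of finite trace,
$$a=a\pi,\qquad\int y^\gamma a(y)\,dy=0\ \ (|\gamma|\le L),\qquad\frac1{|Q|}\int|a|^2\le(|Q|\tau(\pi))^{-2/p}\pi .$$

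**Theorem D.** *For $0<p\le1$, the space $\mathcal H_p^c(\mathbb R^d,\mathcal M)$ consists exactly of the sums $\sum c_ia_i$ of Euclidean atoms with $\sum|c_i|^p<\infty$. Its quasi-norm is equivalent to $\inf(\sum|c_i|^p)^{1/p}$, with constants depending only on $d,p,L$.*

*Proof.* **Atoms are uniformly bounded.** Let $Q$ have centre $u_Q$ and side $l$. Put $h(u)^2=\tau(Sa(u)^2)$, so that $\|h\|_2=c_d\|a\|_2$.

Derivatives of order $L+2$ of the Poisson kernel are $O((|y|+t)^{-d-L-2})$. For $|u-u_Q|\ge2\sqrt d\,l$ and $|y-u|<t$, Taylor's formula and the vanishing moments give
$$\|\nabla P_ta(y)\|_{L_2(\mathcal M)}\le Cl^{L+1}|Q|^{1/2}\|a\|_2\,(|u-u_Q|+t)^{-d-L-2}.$$
Hence $h(u)\le Cl^{L+1}|Q|^{1/2}\|a\|_2|u-u_Q|^{-d-L-1}$ for such $u$. Using $p(d+L+1)>d$ on this region, and Hölder's inequality on its complement, we get $\int h^p\le C|Q|^{1-p/2}\|a\|_2^p$. Since $Sa(u)$ is supported by $\pi$,
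$$\|Sa\|_p^p\le\tau(\pi)^{1-p/2}\int h^p\le C(|Q|\tau(\pi))^{1-p/2}\|a\|_2^p\le C .$$

**Decomposition.** We follow the tent space scheme of [CMS]. As in Theorem A, it suffices to treat $f\in L_2$ with $Sf\in L_p$.

Choose a nonzero real radial $\phi\in C_c^\infty(B(0,1/2))$. Let $\psi$ be the multiple of $\Delta^{L+1}(\phi*\phi)$ for which
$$-\int_0^\infty\hat\psi(t\omega)\,|\omega|\mathrm e^{-t|\omega|}\,dt=1\qquad(\omega\ne0).$$
Put $\psi_t=t^{-d}\psi(\cdot/t)$ and $\Pi F=\int_0^\infty\psi_t*F(\cdot,t)\,dt/t$. By Plancherel's theorem, $\Pi$ is bounded from $L_2(dy\,dt/t;L_2(\mathcal M))$ to $L_2(\mathcal N)$. Applying this bound to $Fb$ for all $b\in\mathcal M$ gives the operator inequality
$$\int|\Pi F|^2\le C\iint|F|^2\,\frac{dy\,dt}t. \tag{11}$$
For $F=t\partial_tP_tf$ we have $\Pi F=f$.

For $n\in\mathbb Z$, let $\mathcal N_n$ consist of the functions in $\mathcal N$ constant on dyadic cubes of side $2^{-n}$. Put $J_n=[\sqrt d\,2^{-n},\sqrt d\,2^{1-n})$ and $X_n=L_2(\mathbb R^d\times J_n,dy\,dt/t;L_2(\mathcal M))$, with the form
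$$\langle\xi,\eta\rangle=\sum_{Q\text{ dyadic of side }2^{-n}}\frac{1_Q}{|Q|}\iint_{Q\times J_n}\xi^*\eta\,\frac{dy\,dt}t .$$
The box $Q\times J_n$ lies in the cone over each point of $Q$. Hence $s(F)^2\le(2\sqrt d)^d(Sf)^2$.

By dominated convergence, the part of $F$ with indices $n<-j$ tends to $0$ in $[\cdot]_p$ as $j\to\infty$. So $F$ is an orthogonal sum of pieces $F^j$, each with indices bounded below, such that $\sum[F^j]_p^p\le2[F]_p^p$. Applying Proposition 4.2 to each piece gives an expansion $(c_ib_i)$ of $F$ into $p$-atoms with $\sum|c_i|^p\le C\|Sf\|_p^p$.

Let $b$ be one of these atoms, with time $n$ and projection $\sum_Q1_Q\otimes\pi_Q$ of trace $\nu=\sum_Q|Q|\tau(\pi_Q)$. It is the orthogonal sum of the functions $b_Q=b1_{Q\times(0,\infty)}$, where $Q$ has side $2^{-n}$. Each $b_Q$ vanishes for $t\ge2\sqrt d\,2^{-n}$ and satisfies
$$b_Q=b_Q\pi_Q,\qquad\iint|b_Q|^2\frac{dy\,dt}t=\int_Qs(b)^2\le|Q|\nu^{-2/p}\pi_Q .$$
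Thus $\Pi b_Q$ is supported in $(1+4\sqrt d)Q$, and it inherits the vanishing moments of $\psi$. By (11), it is a Euclidean atom times a coefficient whose $p$th power is at most $C|Q|\tau(\pi_Q)/\nu$. These bounds sum to $C$.

We have obtained an expansion of $f$ into Euclidean atoms with the required estimate. By (1), it converges in $\mathcal H_p^c(\mathbb R^d,\mathcal M)$. $\square$

### 6.2. Fractional integrals

Assume now that $\tau(1)=1$ and that each $\mathcal M_n$ is finite dimensional. Put $\mathcal D_1=\mathcal M_1$ and $\mathcal D_n=\{y\in\mathcal M_n:\mathcal E_{n-1}y=0\}$ for $n\ge2$. Following [RW, CRX], define
$$\zeta_n=\inf_{0\ne y\in\mathcal D_n}\frac{\|y\|_2^2}{\|y\|_\infty^2},\qquad I^\alpha x=\sum_n\zeta_n^\alpha dx_n,\qquad\|x\|_{\mathcal H_p^c}=\Big\|\Big(\sum_n|dx_n|^2\Big)^{1/2}\Big\|_p .$$
We set $\zeta_n=0$ if $\mathcal D_n=0$.

**Theorem E.** *Let $0<p\le1$, $p<q\le\infty$ and $\alpha=1/p-1/q$. Every finite martingale satisfies*
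$$\|I^\alpha x\|_{\mathcal H_q^c}\le2^\alpha13^{1/p}\|x\|_{\mathcal H_p^c}.$$

*Proof.* Put $z_1=1$. For $n\ge2$, let $z_n$ be the sum of the minimal central projections $z$ of $\mathcal M_n$ with $\mathcal M_nz\not\subset\mathcal M_{n-1}$. The space $\mathcal D_n$ is orthogonal to the other summands, so $\mathcal D_n\subset\mathcal M_nz_n$.

**Claim.** Every nonzero projection in $\mathcal M_nz_n$ has trace at least $\zeta_n/2$.

This is clear for $n=1$. For $n\ge2$, fix $z$ as above and let $t$ be the trace of a minimal projection of the matrix algebra $\mathcal M_nz$.

Suppose first that $\mathcal M_{n-1}z\ne\mathcal M_nz$. By the bicommutant theorem, some projection $r\in\mathcal M_nz$ with $r\ne0,z$ commutes with $\mathcal M_{n-1}$. A rank-one partial isometry $v=rv(z-r)$ is orthogonal to $\mathcal M_{n-1}$. So $v\in\mathcal D_n$, and $\zeta_n\le t$.

Otherwise, multiplication by $z$ maps one simple summand of $\mathcal M_{n-1}$ isomorphically onto $\mathcal M_nz$. Since $\mathcal M_nz\not\subset\mathcal M_{n-1}$, that summand contains a minimal projection $f\ne fz$. We have $\tau(fz)=t$. Put
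$$t'=\tau(f-fz)>0,\qquad y=t'fz-t(f-fz).$$
Then $\mathcal E_{n-1}y$ lies in $\mathbb Cf$ and has trace zero, so $y\in\mathcal D_n$. Hence $\zeta_n\le tt'(t+t')/\max(t,t')^2\le2t$. This proves the claim.

Use the adapted system $\mathcal N_n=\mathcal M_n$, $X_n=L_2(\mathcal M_n)z_n$, $\langle\xi,\eta\rangle=\xi^*\eta$. Let $J$ be the contraction $(\xi_n)\mapsto(\zeta_n^\alpha\xi_n)$ of $X$.

Let $a$ be a $p$-atom with projection $\pi$. If $a_j\ne0$, then $z_j\pi$ is a nonzero projection in $\mathcal M_jz_j$, so $\zeta_j\le2\tau(\pi)$ by the claim. Therefore
$$s(Ja)\le2^\alpha\tau(\pi)^{\alpha-1/p}\pi,\qquad[Ja]_q\le2^\alpha .$$
Expand $\xi=(dx_n)$ by Proposition 4.2. Since $p\le\min(1,q)$, the functional $[\cdot]_q^p$ is subadditive, and it is lower semicontinuous by (P2). Hence $[J\xi]_q^p\le2^{\alpha p}\kappa[\xi]_p^p$, which proves the theorem. $\square$
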